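# Exact Bounds on the Supersymmetric Electroweak Corrections to Single Top Quark Production at the Tevatron and the LHC

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine how large the $O(\alpha_{ew}m_t^2/M_W^2)$ sparticle correction to $q\bar q'\to t\bar b$ can be in the minimal supersymmetric model, taking this order in the gaugeless limit. The higgsino mass, squark mixing and phases are arbitrary, and all squark masses are at least $M\ge 3m_t$. At every partonic energy the maximum occurs for a right-handed stop of mass $M$ and higgsinos at their pair threshold. It is always below $5y_t^2/128$, and this constant is optimal. For $\hat s\le M^2/2$ the minimum is also found exactly. For $M=1$ TeV and any decreasing parton luminosity, the correction to the hadronic cross section lies between $-0.35\%/\sin^2\beta$ and $+0.76\%/\sin^2\beta$.

PACS numbers: 14.65.Ha; 12.60.Jv; 12.15.Lk

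## 1. Introduction

Single top quark production through $q\bar q'\to W^*\to t\bar b$ has now been observed at the Tevatron [1] and at the LHC [2]. ATLAS measures $10.8\pm1.5\pm1.6$ pb at 13 TeV, while the Standard Model (SM) predicts $11.07^{+0.19}_{-0.18}$ pb [2,3]. With so precise a prediction, it is natural to ask how far loops of new particles can move it.

In the SM the Yukawa correction, of order $\alpha_{ew}m_t^2/M_W^2$, is below one percent [4]. In the Minimal Supersymmetric Model (MSSM), Li, Oakes and Yang calculated the Higgs contribution [5] and then the chargino, neutralino and squark contribution [6]. For the light stops then allowed, they found the latter to be a few percent for $\tan\beta>1$ and more than 10% in size for small $\tan\beta$. The gluino corrections [7] and the complete electroweak corrections to the $t$-channel process [8] followed.

The most complete study of $q\bar q'\to t\bar b$ is that of Macorini, Moretti and Panizzi [9]. Their scan of the strong and electroweak one-loop corrections gave mostly less than 2%, and about 6% at most. These are results at sampled points, and a scan cannot show that nothing larger has been missed.

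Analytic results exist in two limits. The Yukawa logarithms are known far above all thresholds [10], and the dimension-six operators are known far below them [11]. Sign rules have also been found for some other one-loop effects at low energy [12]. Neither limit describes higgsinos whose pair threshold lies inside the $t\bar b$ mass spectrum.

In this paper we find the extreme values of the $O(\alpha_{ew}m_t^2/M_W^2)$ sparticle correction over the parameter space, keeping the full dependence on the energy and the top quark mass. The amplitude is a limit of the one in Ref. [6]. What is new, to our knowledge, is its exact maximum at all energies, its exact minimum for $\hat s\le M^2/2$, and the resulting hadronic bounds. Section 2 contains the derivation, and Section 3 gives numerical values and conclusions.

## 2. Calculations

### 2.1 Formalism

The order $\alpha_{ew}m_t^2/M_W^2$ is isolated by sending the gauge couplings in the loops to zero at fixed

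$$y_t^2=\frac{g^2m_t^2}{2M_W^2\sin^2\beta},\qquad \kappa\equiv\frac{y_t^2}{16\pi^2}. \tag{1}$$

We neglect the other Yukawa couplings, $m_b$ and CKM mixing. The inputs are $G_F$, $M_W$ and $m_t$, so the $W$ propagator has no correction of this order. Gaugino–higgsino mixing vanishes in this limit, and so do the box diagrams.

The higgsinos form a Dirac doublet $\chi$ with vector coupling to the $W$. The phase of their mass can be rotated away, so we take $\mu\ge0$. Their interactions with $Q_a=(t,b)$ are

$$\mathcal L=y_t\sum_a\left(\tilde t_R^*\,\bar\chi_aP_LQ_a+\tilde Q_a\,\bar tP_L\chi^c_a\right)+\text{h.c.} \tag{2}$$

Let $R_i$, $L_i$ and $B_j$ be the components of $\tilde t_R$, $\tilde t_L$ and $\tilde b_L$ in the squark mass eigenstates. For any mixing, including flavor mixing,

$$\sum_i|R_i|^2=\sum_i|L_i|^2=\sum_j|B_j|^2=1. \tag{3}$$

Write $s\equiv\hat s$, $T=m_t^2$ and $\tau=T/s$. The $t$ and $\bar b$ have momenta $p_3$ and $p_4$, and $q=p_3+p_4$. Terms in $q^\mu$ do not contribute, so the renormalized heavy-quark current is

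$$\bar u(p_3)\left[(1+F_1)\gamma^\mu+F_2\,\gamma^\mu q\!\!\!/\,\right]P_Lv(p_4).$$

After the angular integration, the light-quark tensor is proportional to $g_{\mu\nu}-q_\mu q_\nu/s$. Contracted with it, the interference traces give $-(s-T)(2s+T)/s$ for $\gamma^\mu$ and $3m_t(s-T)$ for $\gamma^\mu q\!\!\!/$. Hence

$$\delta\equiv\frac{\Delta\hat\sigma}{\hat\sigma_0}=2\,\mathrm{Re}\,(F_1-\rho\,m_tF_2),\qquad \rho=\frac{3}{2+\tau}\in\left[1,\tfrac32\right]. \tag{4}$$

### 2.2 SUSY electroweak corrections

Let $x$ be the Feynman parameter of a squark of mass $m$, and let $u=1-x$. The quark self-energies involve

$$\Pi(p^2)=\int_0^1dx\,x\,[C_{UV}-\ln D(p^2)],\qquad D(p^2)=xm^2+u\mu^2-xup^2,$$

$$h(m,\mu)=T\,\Pi'(T)=T\int_0^1dx\,\frac{x^2u}{D(T)}, \tag{5}$$

where $C_{UV}$ is the ultraviolet pole. The two terms of Eq. (2) carry opposite higgsino number, so no loop connects them. The on-shell constants [13] are therefore

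$$\delta Z_L^b=-\kappa\sum_i|R_i|^2\Pi_i(0),$$

$$\delta Z_L^t=-\kappa\sum_i\left\{|R_i|^2[\Pi_i(T)+h_i]+|L_i|^2h_i\right\}-\kappa\sum_j|B_j|^2h_j .$$

They agree with the corresponding limit of Eqs. (15) and (16) of Ref. [6].

There is one vertex diagram, in which the $W$ couples to the higgsinos and $\tilde t_R$ is exchanged. Give the higgsino lines next to $t$ and $\bar b$ the parameters $uz$ and $u(1-z)$, and put $w=z(1-z)$. The combined denominator is

$$\Delta=xm^2+u\mu^2-xuzT-u^2ws-i0 .$$

Between the spinors, the part of the numerator without loop momentum is

$$\mu^2\gamma^\mu-uz\,[xm_t+u(1-z)q\!\!\!/\,]\gamma^\mu q\!\!\!/\ \to\ (\mu^2+u^2ws)\gamma^\mu-xuz\,m_t\gamma^\mu q\!\!\!/\,.$$

The diagram thus adds $\kappa\sum_i|R_i|^2V_i$ to $F_1-\rho m_tF_2$, where

$$V=\int dx\,dz\;u\left[C_{UV}-\ln\Delta-1+\frac{\mu^2+u^2ws+\rho xuzT}{\Delta}\right].$$

All $x$ and $z$ integrals run from 0 to 1. We integrate $(u-x)\ln\Delta$ by parts, using $u-x=\partial_x(xu)$ and

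$$x\,\partial_x\Delta=\Delta-\mu^2+x^2zT+u(1+x)ws .$$

This removes $\mu^2$ from the numerator:

$$V=\int dx\,dz\left[x(C_{UV}-\ln\Delta)+\frac{2u^2ws+xu(x+\rho u)zT}{\Delta}\right].$$

To add the counterterms we use

$$\Pi(T)=\int dz\,[\Pi(zT)+zT\,\Pi'(zT)],\qquad \Pi(T)-\Pi(0)-h=-T^2\int dz\,z\,\Pi''(zT).$$

With $\lambda=x/u$, $D(zT)=u^2\nu$ and $\Delta=u^2Q$, the result is

$$\delta=2\kappa\Big[\sum_i|R_i|^2f_i-\tfrac12\sum_i|L_i|^2h_i-\tfrac12\sum_j|B_j|^2h_j\Big], \tag{6}$$

where $f(m,\mu)=\mathrm{Re}\int dx\,dz\,\Psi$ and

$$\Psi=-x\ln\frac Q\nu+\frac{2ws}{Q}+xzT\left[\frac{\lambda+\rho}{Q}-\frac\lambda\nu-\frac{\lambda^2T}{2\nu^2}\right], \tag{7}$$

$$\nu=(1+\lambda)(\lambda m^2+\mu^2)-\lambda zT,\qquad Q=\nu-ws-i0. \tag{8}$$

The divergence has cancelled. At fixed masses and large $s$, $f\simeq-\frac12\ln s$, which is the sparticle half of the known Yukawa logarithm [10].

### 2.3 The largest correction

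From now on every squark mass is at least $M\ge3m_t$, and all other parameters are free. Define

$$F=f(M,\sqrt s/2),\qquad h_0=h(M,0),\qquad \Lambda^2=M^2-T .$$

Our results are the following.

**(A)** For every $s>T$, $\ \sup\delta=2\kappa F$.

**(B)** One always has $2\kappa F<5y_t^2/128$, and $2\kappa F\to5y_t^2/128$ as $s\to\infty$.

**(C)** For $s\le M^2/2$, $\ \inf\delta=-2\kappa h_0$, where $h_0\le T/6\Lambda^2$. For $s>M^2/2$, $\ \delta\ge-2\kappa\,(h_0+6\sqrt s/5M)$.

We derive (A) and (B) here and (C) in Section 2.4. Two elementary inequalities [14] are used along the way:

- *Chebyshev's inequality.* Two similarly ordered functions have non-negative covariance.
- *The rearrangement bound.* If $0\le\omega\le1$ has integral $c$ on $(0,\infty)$ and $\varphi$ decreases, then $\int_0^\infty\omega\varphi\le\int_0^c\varphi$.

**Below the higgsino threshold.** Wherever $Q>0$, Eq. (7) can be written as

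$$\Psi=x\ln\Big(1+\frac{ws}Q\Big)+\Big[2+\frac{xzT(\lambda+\rho)}{\nu}\Big]\frac{ws}{Q}+xzT\Big[\frac\rho\nu-\frac{\lambda^2T}{2\nu^2}\Big]. \tag{9}$$

Since $\nu\ge\lambda^2T$ and $\rho\ge1$, each of the three terms is positive and decreases with $\nu$. For $\mu^2\ge s/4$ we have $Q>0$ at all $\lambda>0$. In this region $f$ is therefore positive and decreases with both $m$ and $\mu$, so that $f\le F$.

**Above the higgsino threshold.** Let $\mu^2<s/4$. We show that $f(m,\mu)<f(m,\sqrt s/2)$.

The last two terms in the bracket of Eq. (7) increase with $\mu$. It is therefore enough to treat the remainder, $\int dx\,G$, where

$$G=xI_1+2I_2+x(\lambda+\rho)TI_3,$$

$$I_1=\int dz\ln\frac{\nu}{|Q|},\qquad I_2=\mathrm{Re}\int dz\,\frac{ws}Q,\qquad I_3=\mathrm{Re}\int dz\,\frac zQ .$$

Completing the square in $z$ gives

$$Q=s(z-z_0)^2+\gamma,\qquad z_0=\tfrac12(1+\lambda\tau),\qquad \gamma=(1+\lambda)\left(a\lambda+kx+\mu^2-\tfrac s4\right), \tag{10}$$

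with $a=m^2-T^2/4s\ge35T/4$ and $k=(s-T)^2/4s$. Thus $\gamma$ changes sign once, at $\lambda=\lambda_0$. Denote the values of $x$ and $u$ there by $x_0$ and $u_0$. Then

$$x_0\le\lambda_0\le s/4a,\qquad \lambda_0\tau\le1/35. \tag{11}$$

*The region $x<x_0$.* Here $Q$ is positive at $z=0$ and $z=1$, and has two roots $z_-<z_+$ in between. With $\ell(z)=\ln[(1-z)/z]$,

$$I_2=-1+\frac{[w\ell]_{z_-}^{z_+}}{z_+-z_-},\qquad I_3=\frac{[z\ell]_{z_-}^{z_+}}{s\,(z_+-z_-)} .$$

Both brackets are negative. If $z_-\le\frac12$, this follows from $\ell(z_-)\ge0>\ell(z_+)$. Otherwise Eq. (11) puts both roots in $(\frac12,\frac12+\frac1{35})$, where $w\ell$ and $z\ell$ decrease.

For $I_1$, the bound $\int dz\ln|z-z_\pm|\ge-1-\ln2$ gives $\int dz\ln|Q|\ge\ln(s/4)-2$. Since $\nu$ is linear in $z$, concavity of the logarithm gives

$$\int dz\ln\nu\le\ln\nu\big|_{z=1/2}\le\ln\left[\tfrac s4(1+\lambda^2\tau^2)\right].$$

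Hence $I_1\le2+\lambda^2\tau^2$, and

$$\int_0^{x_0}dx\,G\le-x_0\,(2-1.001\,x_0). \tag{12}$$

*The region $x>x_0$.* We map this region onto the whole interval by $u=u_0\bar u$. Barred quantities are evaluated at $\bar x=1-\bar u$ with $\mu^2=s/4$. Then $dx=u_0\,d\bar x$ and $x=\bar x+x_0\bar u$, and Eq. (10) gives

$$\gamma=\frac{a\bar\lambda(1+\bar\lambda)}{u_0^2}+k\bar\lambda\ \ge\ \bar\gamma,\qquad z_0-\bar z_0=\tfrac12\lambda_0\tau(1+\bar\lambda)\ge0 .$$

The integrals $I_1$ and $I_2$ decrease with $\gamma$. They also decrease with $z_0$ for $z_0\ge\frac12$. To see this, write their integrands as

$$\int_0^\infty\!\!\int_0^\infty dp\,dp'\;K\;\theta(ws-p)\,\theta(1/Q-p'),$$

with $K=(1+pp')^{-2}$ for $I_1$ and $K=1$ for $I_2$. The step functions select two intervals in $z$, centered at $\frac12$ and at $z_0$. Their overlap cannot grow as the centers separate.

It follows that $I_1\le\bar I_1$ and $I_2\le\bar I_2$. Moreover $\bar I_1\le\bar I_2$, so $u_0[(1-u_0\bar u)\bar I_1+2\bar I_2]$ increases with $u_0$. Therefore

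$$u_0\,(xI_1+2I_2)\le\bar x\bar I_1+2\bar I_2. \tag{13}$$

For the remaining term define

$$J=\int\frac{dz}{s(z-\frac12)^2+\bar\gamma}.$$

At $\gamma=\bar\gamma$ and any $z_0$, integration by parts gives $\partial I_3/\partial z_0\le\int dz/Q\le J$. Hence

$$I_3\le\bar I_3+(z_0-\bar z_0)J,\qquad \bar I_3\le J .$$

We also have $u_0(\lambda+\rho)\le\bar\lambda+\rho\le\rho(1+\bar\lambda)$. These combine to

$$u_0\,x(\lambda+\rho)I_3\le\bar x(\bar\lambda+\rho)\bar I_3+\rho\,(1+\bar\lambda)^2\left(x_0+\tfrac12\lambda_0\tau\right)J. \tag{14}$$

By Eq. (11), $\lambda_0\tau\le x_0(\tau+\frac1{35})$, and so $\rho(x_0+\frac12\lambda_0\tau)\le1.53\,x_0$. Next we use $(1+\bar\lambda)^2d\bar x=d\bar\lambda$ and $\bar\gamma\ge a\bar\lambda(1+\bar\lambda)$. Splitting the integral at $\bar\lambda=1$ gives

$$a\int_0^\infty d\bar\lambda\,J\le\ln2+\int dz\,\ln\left[1+\frac{a}{s(z-\frac12)^2}\right]\le2.7+\ln\Big(1+\frac{4a}s\Big).$$

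Adding Eqs. (12)–(14), we obtain

$$\int dx\,G-\int d\bar x\,\bar G\le x_0\left\{1.53\,\frac Ta\Big[2.7+\ln\Big(1+\frac{4a}s\Big)\Big]-(2-1.001x_0)\right\}. \tag{15}$$

There are two cases:

- If $s\le a$, the first term in the braces is below 1.11, because $s\ge T$ and $a\ge35T/4$. Also $x_0\le\frac14$, so the subtracted term exceeds 1.74.
- If $s>a$, the first term is below 0.76 and the subtracted term exceeds 0.99.

The right side of Eq. (15) is negative in both cases. Thus $f\le F$ for all $\mu$ and all $m\ge M$.

Since $h>0$, Eqs. (3) and (6) give $\delta\le2\kappa F$. This value is approached by taking an unmixed $\tilde t_R$ of mass $M$, setting $\mu=\sqrt s/2$, and making the left-handed squarks heavy. This proves (A).

**The size of the maximum.** Put $\xi=1-2z$ and define

$$Q_A=A\lambda(1+\lambda)+\tfrac s4(\lambda+\xi^2),$$

$$\Phi(s/A)=\int dx\,dz\left[x\ln\Big(1+\frac{ws}{Q_A}\Big)+\frac{2ws}{Q_A}\right]. \tag{16}$$

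The function $\Phi$ is increasing. At $m=M$ and $\mu^2=s/4$ we have $Q_{\Lambda^2}\le Q\le Q_{M^2}$, and Eq. (7) gives

$$\Psi\le x\ln\Big(1+\frac{ws}Q\Big)+\frac{2ws}{Q}+\frac{\psi\,ws+\rho xzT}{Q},\qquad \psi=\frac{x\lambda zT}{\nu}\le\frac{T}{4\Lambda^2}. \tag{17}$$

Integrating this, and using Eq. (9) for the lower bound, we find

$$\Phi\Big(\frac s{M^2}\Big)\le F\le\Big(1+\frac T{8\Lambda^2}\Big)\Phi\Big(\frac s{\Lambda^2}\Big)+\frac{\rho T}{6\Lambda^2}. \tag{18}$$

To prove (B) we compare Eq. (17) with Eq. (16) at $A=0$. Since $\nu\ge(1+\lambda)s/4$, the last numerator in Eq. (17) is at most $5\lambda T/2$. By Chebyshev's inequality, the $z$ integral of that term is then at most $15\lambda T\int dz\,w/Q_{\Lambda^2}$. On the other hand,

$$\frac{2ws}{Q_0}-\frac{2ws}{Q_{\Lambda^2}}\ge\frac{8w\lambda\Lambda^2}{Q_{\Lambda^2}}\ge\frac{64\,w\lambda T}{Q_{\Lambda^2}} .$$

Hence $F<\Phi(\infty)$. By Eq. (18), $F\to\Phi(\infty)$ as $s\to\infty$.

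With $u=\sin^2\theta$ the limit is elementary:

$$\Phi(\infty)=\int_0^{\pi/2}d\theta\,\sin2\theta\left[2\cos^2\theta\,(1-\theta\cot\theta)+\frac{4\theta}{\sin2\theta}-2\right]=\frac{5\pi^2}{16}. \tag{19}$$

Multiplying by $2\kappa$ gives $5y_t^2/128$, which proves (B).

For applications we need a simple bound on $\Phi(r)$. Use $\ln(1+y)\le y$ and $Q_A\ge A(1+\lambda)(\lambda+r\xi^2/4)$, where $r=s/A$. The $\lambda$ integral then carries the weight $u^3(2+x)/2$, which is at most 1 and has integral $7/12$. The rearrangement bound gives

$$\Phi(r)\le\frac r3\Big\langle\ln\Big(1+\frac7{3r\xi^2}\Big)\Big\rangle\le\frac r3\left[\ln\Big(\frac15+\frac7{3r}\Big)+\frac83\right], \tag{20}$$

where $\langle\cdots\rangle=6\int dz\,w\,(\cdots)$. The second step uses Jensen's inequality with $\langle\xi^2\rangle=\frac15$ and $\langle\ln\xi^{-2}\rangle=\frac83$. Little is lost in Eq. (20), since for small $r$ Eq. (16) gives $\Phi\simeq\frac r3[\ln(4/r)+\frac43]$.

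### 2.4 The smallest correction

We now do the $x$ integral first, at fixed $z$. If $ws\le\mu^2$, Eq. (9) shows that it is positive. Otherwise

$$Q=m^2(\lambda-\lambda_+)(\lambda+\lambda_-),\qquad \lambda_+>0,\qquad \lambda_-=\lambda_++B/m^2,$$

where $B=m^2+\mu^2-zT\ge\frac89(m^2+\mu^2)$. Integrating the logarithm in Eq. (7) by parts gives

$$\int dx\,\Psi=\int dx\left[\frac NQ-\frac{xz\lambda^2T^2}{2\nu^2}\right],\qquad N=ws\,(2+\eta)+\rho zTx, \tag{21}$$

where $\eta=\lambda^2(\frac12\partial_\lambda\nu+uzT)/\nu$. Both $\lambda^2/\nu$ and $\frac12\partial_\lambda\nu+uzT$ increase with $\lambda$, so $\eta$ increases. Also $\eta\le\lambda$, because $T\le B/2$.

Let the subscript $+$ denote values at $\lambda_+$. Then

$$\frac{N-N_+}{Q}\ge\frac{\rho zT(x-x_+)}{Q}=\frac{\rho zT\,uu_+}{m^2(\lambda+\lambda_-)} .$$

Since $\nu\ge\lambda(1+\lambda)(m^2-T)$, Eq. (21) now gives

$$\mathrm{Re}\int dx\,\Psi\ge N_+P+\frac{\rho zTu_+}{m^2}\int\frac{u\,dx}{\lambda+\lambda_-}-\frac{zT^2}{24(m^2-T)^2}. \tag{22}$$

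Here

$$P=\mathrm{Re}\int\frac{dx}Q=\frac{\phi(-\lambda_+)-\phi(\lambda_-)}{(\partial_\lambda\nu)_+},\qquad \phi(y)=\mathrm{PV}\!\int\frac{dx}{\lambda+y}=-\frac{\ln|y|}{(1-y)^2}-\frac1{1-y}.$$

*The case $s\le M^2/2$.* We have $\lambda_+\lambda_-=(ws-\mu^2)/m^2\le\frac18$ and $\lambda_-\ge\lambda_++\frac89$. These imply $\lambda_+<\frac18$ and $\frac89\le\lambda_-\le\frac54$. Consequently

$$\phi(-\lambda_+)\ge\phi(-\tfrac18)>0.75,\qquad \phi(\lambda_-)\le\tfrac98\,\phi(1)=\tfrac9{16},$$

so $P>0$. The second term of Eq. (22) exceeds $0.23\,zT/m^2$, while the third is smaller in size than $0.006\,zT/m^2$. Hence $f>0$.

*The case $s>M^2/2$.* We use four estimates:

- $\phi(\lambda_-)-\phi(-\lambda_+)\le\frac98u_++u_+(1+u_+\ln\lambda_+)\le\frac52u_+$.
- $N_+u_+\le2ws+\frac38zT$, which follows from $\eta\le\lambda$.
- $(\partial_\lambda\nu)_+^2=B^2+4m^2(ws-\mu^2)\ge(\frac{16}9)^2m^2ws$, which follows from $B\ge\frac{16}9m\mu$.
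- $(\partial_\lambda\nu)_+\ge B\ge\frac89m^2$.

Inserting them in Eq. (22) and using $\int dz\sqrt w=\pi/8$, we find

$$f\ge-\frac{45\pi}{128}\frac{\sqrt s}{M}-0.059\ge-\frac{6\sqrt s}{5M}.$$

Finally, Eq. (5) shows that $h$ decreases with $m$ and $\mu$, so

$$h\le h_0=T\int dx\,\frac{xu}{M^2-uT}\le\frac{T}{6\Lambda^2}.$$

Equation (6) then gives both lower bounds in (C).

To approach $-2\kappa h_0$, let $\mu\to0$ and give $\tilde b_L$ the mass $M$. The stop mass matrix has diagonal entries $M^2+T$ and $m_R^2$, and off-diagonal entry $m_tX_t$. Choosing $X_t^2=m_R^2-M^2$ puts the lighter stop at $M$. As $m_R\to\infty$ this stop becomes purely left-handed, while $f\to0$ for the heavier one by Eqs. (18) and (20). This completes the proof of (C).

### 2.5 The hadronic cross section

Let $\mathcal L(s)=y\,dL/dy$ be the parton luminosity, where $y$ is the product of the two momentum fractions. The tree-level hadronic cross section has the distribution

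$$d\sigma_0\propto\frac{\mathcal L(s)}{(1-M_W^2/s)^2}\,p(\tau)\,d\tau,\qquad p(\tau)=\tfrac83(1-\tau)^2\left(1+\tfrac\tau2\right), \tag{23}$$

with $\int_0^1p\,d\tau=1$. We assume only that $\mathcal L$ does not increase with $s$. At a fixed factorization scale this holds whenever the momentum density of one of the two partons is a decreasing function of its momentum fraction.

By Chebyshev's inequality, the average over $d\sigma_0$ of any increasing function of $s$ is then at most its average over $p(\tau)$. We apply this to Eq. (18), with $\rho\le\frac32$.

Put $r_0=T/\Lambda^2$ and insert the first form of Eq. (20) at $r=r_0/\tau$. The function $\frac38p$ is at most 1 and has integral $\frac38$, so the rearrangement bound gives

$$\int_0^1d\tau\,p\,\Phi\le\frac{8r_0}9\Big\langle\int_0^{Y}\frac{dv}v\ln(1+v)\Big\rangle,\qquad Y=\frac7{8r_0\xi^2}.$$

The inner integral is at most $\pi^2/6+\frac12\ln^2Y$, by the inversion formula for the dilogarithm. With $\langle\ln^2\xi^2\rangle=104/9$ we obtain

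$$\frac{\Delta\sigma}{\sigma_0}\le2\kappa\left\{\frac{4r_0}9\Big(1+\frac{r_0}8\Big)\Big[\Big(\ln\frac7{8r_0}+\frac83\Big)^2+\frac{40}9+\frac{\pi^2}3\Big]+\frac{r_0}4\right\}. \tag{24}$$

Applying the same argument to (C), with $p\le\frac83$, gives

$$\frac{\Delta\sigma}{\sigma_0}\ge-2\kappa\left[\frac{r_0}6+\frac{32\sqrt2}5\,\frac{T}{M^2}\right]. \tag{25}$$

Both bounds hold for $pp$ and $p\bar p$ collisions at any energy. Unlike (A), they are not optimal.

## 3. Numerical results and conclusion

The numbers below are evaluations of the closed formulas above. The parameters are chosen as follows:

(i) We take $m_t=172.5$ GeV and $G_F=1.1664\times10^{-5}$ GeV$^{-2}$. Then $2\kappa=1.243\%/\sin^2\beta$, and the limit (B) is $3.84\%/\sin^2\beta$.

(ii) In simplified models with a neutralino below about 500 GeV, LHC searches exclude stops below about 1.2 TeV [15]. The limits are weaker for compressed spectra, so we also show $M=3m_t$.

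(iii) The higgsino mass, squark mixing angles and phases need not be specified.

Table 1 gives the bounds. The partonic entries come from (C) and Eqs. (18) and (20), and the hadronic entries from Eqs. (24) and (25).

**Table 1.** Bounds on the relative correction, in percent, rounded outward. Each entry is to be divided by $\sin^2\beta$.

| $M$ | Partonic, $\sqrt{\hat s}=300$ GeV | Hadronic, any collider energy |
|---|---|---|
| $3m_t$ | $-0.026$ to $+0.76$ | $-1.3$ to $+2.1$ |
| 1 TeV | $-0.007$ to $+0.24$ | $-0.35$ to $+0.76$ |
| 1.5 TeV | $-0.003$ to $+0.12$ | $-0.16$ to $+0.41$ |

The partonic range is strongly asymmetric. For $\hat s\le M^2/2$ the right-handed stop always raises the cross section. A reduction can then come only from the left-handed squarks, through the top quark wave function, and it is very small.

The large negative corrections of Ref. [6] were obtained when stops as light as 50 GeV were allowed, which is outside our range. For $M\ge1$ TeV, an effect of 10% at this order would require $\tan\beta<0.3$, that is, $y_t>3.5$. The 6% accuracy considered in Ref. [6] could be reached only for $\tan\beta<0.4$. For $\tan\beta\ge5$ the hadronic correction is below 0.8% in size.

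These statements concern the one-loop sparticle terms of order $y_t^2$. They do not bound gluino loops, Higgs boson loops, or terms containing the bottom Yukawa coupling. Nor do they bound terms containing electroweak gauge couplings, such as the gaugino mixing and box terms partly retained in Ref. [6]. For those contributions the numerical studies [5–9] remain the reference.

In summary, the $O(\alpha_{ew}m_t^2/M_W^2)$ sparticle correction to $q\bar q'\to t\bar b$ has an exactly calculable maximum at every energy, located at the higgsino pair threshold. For squarks heavier than $3m_t$ it never reaches $5y_t^2/128$. For TeV squarks, no choice of higgsino mass, squark mixing or phases changes the hadronic cross section by more than $0.76\%/\sin^2\beta$ at this order.

## References

[1] CDF and D0 Collaborations, Phys. Rev. Lett. **112**, 231803 (2014).

[2] ATLAS Collaboration, arXiv:2610.11465.

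[3] Z. L. Liu and J. Gao, Phys. Rev. D **98**, 071501 (2018).

[4] M. C. Smith and S. Willenbrock, hep-ph/9604223.

[5] C. S. Li, R. J. Oakes and J. M. Yang, hep-ph/9608460.

[6] C. S. Li, R. J. Oakes and J. M. Yang, Phys. Rev. D **55**, 5780 (1997), hep-ph/9611455.

[7] C. S. Li, R. J. Oakes, J. M. Yang and H. Y. Zhou, hep-ph/9706412; J. J. Zhang, C. S. Li, Z. Li and L. L. Yang, hep-ph/0610087.

[8] M. Beccaria et al., Phys. Rev. D **77**, 113018 (2008).

[9] G. Macorini, S. Moretti and L. Panizzi, arXiv:1006.1501.

[10] M. Beccaria, F. M. Renard and C. Verzegnassi, Phys. Rev. D **71**, 033005 (2005); M. Beccaria and E. Mirabella, hep-ph/0507070.

[11] S. Kraml, A. Lessa, S. Prakash and F. Wilsch, arXiv:2506.05201.

[12] P. Bamert, C. P. Burgess, J. M. Cline, D. London and E. Nardi, hep-ph/9602438; G. Guedes, M. McCullough and P. Olgoso, arXiv:2612.06402.

[13] A. Denner, Fortschr. Phys. **41**, 307 (1993).

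[14] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1952), Chapters II and X.

[15] H. Baer et al., arXiv:2502.10879.
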